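\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\ggg{\mathfrak g}
\def\ppp{\mathfrak p}
\def\fl{\mathfrak l}
\def\mm{\mathfrak m}
\def\nn{\mathfrak n}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\N{{\mathcal N}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\OO{{\mathcal O}}
\def\GG{{\mathbb G}}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\HN{\mathop{\rm HN}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\let\ov\overline
\let\wh\widehat

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\stm{\refstepcounter{theorem}\paragraph{\thetheorem}}
\def\proof{\paragraph{Proof}}
\def\qed{\hfill$\square$}

\begin{document}

\centerline{\large\bf Harder-Narasimhan stacks for principal bundles:}

\centerline{\large\bf the types that embed in small characteristics}
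\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a split reductive group and $X\to S$ a smooth projective family
with geometrically connected fibers. We study, with no hypothesis on the
characteristic, the forgetful morphism from the stack $Bun^{\tau}_{X/S}(G)$ of
bundles with a canonical reduction of type $\tau$ to the open substack
$Bun^{\ngtr\tau}_{X/S}(G)$ of the stack of all bundles. For families of curves we
determine exactly the types $\tau$ for which it is a closed embedding, for every
group, genus and characteristic. The answer involves fractional parts of $\tau$,
and is not given by a bound on slopes. In every relative dimension $n$ we show
that the morphism is a closed embedding once certain roots exceed an explicit
threshold on $\tau$. The constant in the threshold is optimal for each $n$ and
each characteristic.
\end{abstract}

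\section{Introduction}

Fix a split reductive group $G$ over $\Z$, with a split maximal torus $T$, a set
$\Delta$ of simple roots and the closed positive Weyl chamber
$\ov C\subset\Q\otimes X_*(T)$. Let $S$ be a locally noetherian scheme, and let
$X\to S$ be smooth and projective, with geometrically connected fibers of
dimension $n$ and a relatively very ample line bundle. For $\tau\in\ov C$, let
$Bun^{\tau}_{X/S}(G)$ classify $G$-bundles together with a relative reduction
which is the canonical reduction, and has type $\tau$, on every
{\it geometric} fiber (see \ref{relative}). Let $Bun^{\ngtr\tau}_{X/S}(G)$ classify
the bundles whose type is not strictly greater than $\tau$ on any geometric
fiber. The subject of this paper is the forgetful morphism
$$j_{\tau}:Bun^{\tau}_{X/S}(G)\to Bun^{\ngtr\tau}_{X/S}(G).$$

Gurjar and Nitsure [G-N] work over a field, and assume that semistability for
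the Levi quotients of $G$ is preserved by field extensions. They prove that
$j_{\tau}$ is finite and radicial, and that it is a closed embedding if $G$
satisfies the conjecture of Behrend [Be] that canonical reductions are
infinitesimally rigid. For curves, Schieder [Sc] obtains the finite radicial
morphism in every characteristic, and an embedding for reductions to the Borel
subgroup. Improving on Biswas and Holla [Bi-Ho], Heinloth [He] proved the
conjecture for types $A$ and $C$, for types $B$, $D$ and $G_2$ in characteristic
$p\ne2$, and for the other exceptional types when $p$ exceeds explicit bounds.
For $p=2$ it fails for $G_2$ [He] and for orthogonal groups (Pauly [Pa]). In
Heinloth's example the hypothesis on field extensions fails too. The bounds of
Coiai and Holla [Co-Ho] and Langer [L-2] on the instability of associated bundles
give rigidity when the nonzero values of the roots on $\tau$ are large enough.
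We ask, for each individual $\tau$, whether $j_{\tau}$ is an embedding.

Let $I\subset\Delta$ be the set of simple roots that vanish on $\tau$, and let
$P\supset L$ be the corresponding standard parabolic and its Levi subgroup. A
positive root $\beta\notin\Z I$ is {\it minimal} if $\beta-\alpha$ is not a root
for any $\alpha\in I$. Then $I\cup\{\beta\}$ is a base of the root system
$\Phi\cap\Z(I\cup\{\beta\})$, where $\Phi$ is the set of roots of $G$. Let
$\Gamma_{\beta}$ be the component of its Dynkin diagram that contains $\beta$. We
call a minimal root $\beta$ {\it $p$-critical} if it is long in $\Gamma_{\beta}$
and its coefficient in the highest root of $\Gamma_{\beta}$ is
$$\ge2\ \mbox{ for }p=2,\qquad\ge3\ \mbox{ for }p=3,\qquad=5\ \mbox{ for }p=5.$$
In a simply laced diagram every root counts as long. In the other
characteristics no root is critical.

For a smooth polarized variety $Y$ in characteristic $p>0$, with Frobenius $F$,
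put
$$\ell(Y)=\max\Big(0,\ \lim_{j\to\infty}p^{-j}\mu_{\max}(F^{j*}\Omega_Y)\Big).$$
For a curve of genus $g\ge1$ this is $2g-2$. Finally, put
$$c(2,n)=\frac n4,\qquad c(3,1)=\frac16,\qquad c(3,n)=\frac14\ \ (n\ge2),\qquad
c(5,n)=\frac1{10}.$$

\begin{theorem}\label{all dimensions}
(1) For every $\tau$, the substack $Bun^{\ngtr\tau}_{X/S}(G)$ is open in
$Bun_{X/S}(G)$, the stack $Bun^{\tau}_{X/S}(G)$ is algebraic, and $j_{\tau}$ is
schematic, finite and radicial.

(2) Suppose that for every geometric point $s$ of $S$ of characteristic $p>0$ and
every $p$-critical root $\beta$ we have
$$\langle\beta,\tau\rangle>c(p,n)\,\ell(X_s).$$
Then $j_{\tau}$ is a closed embedding.

(3) Each constant $c(p,n)$ is optimal. For $p=2,3,5$ and any $n\ge1$ there are an
$n$-dimensional $X$ over an algebraically closed field of characteristic $p$, a
group $G$ and a type $\tau$, with $\Delta-I=\{\beta\}$ and
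$\langle\beta,\tau\rangle=c(p,n)\ell(X)>0$, such that $j_{\tau}$ is not an
embedding.
\end{theorem}

For curves we give the complete answer. A {\it rounding} of $\tau$ is an integral
co-character of the form
$$\xi=\tau+\sum_{\alpha\in I}f_{\alpha}\alpha^{\vee}\in X_*(T),\qquad0\le f_{\alpha}<1.$$
The roundings represent the classes in $\pi_1(L)=X_*(T)/\Z I^{\vee}$ that are
degrees of $L$-bundles of type $\tau$. For a $p$-critical $\beta$, number the
nodes of $\Gamma_{\beta}$ as in Bourbaki, write $f_i=f_{\alpha_i}$, and define
$\epsilon_{\beta}(\xi)$ by the following table. In every case that is not listed,
put $\epsilon_{\beta}(\xi)=0$.
$$\begin{array}{c|l|c|l}
p&\Gamma_{\beta}&\beta&\epsilon_{\beta}(\xi)\\ \hline
2&F_4&\alpha_2&2f_3\\
2&E_N,\ N=6,7,8&\alpha_4&f_3+f_{N-1}\\
2&E_N,\ N=7,8&\alpha_5&f_2+f_{N-1}\\
2&E_8&\alpha_6&f_1+f_7\\
3&E_8&\alpha_3&2f_2\\
3&E_N,\ N=7,8&\alpha_4&2f_{N-2}\\
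3&E_8&\alpha_5&f_3+2f_6
\end{array}$$

\begin{theorem}\label{curves}
Let the fibers of $X\to S$ be curves of genus $g$. Then $j_{\tau}$ fails to be a
closed embedding if and only if there are a residue characteristic $p$ of $S$, a
$p$-critical root $\beta$ and a rounding $\xi$ of $\tau$ with
\begin{equation}\label{criterion}
p(p-1)\langle\beta,\tau\rangle+\epsilon_{\beta}(\xi)\le(p-1)(g-1).
\end{equation}
\end{theorem}

In particular the answer depends on the curve only through its genus and
characteristic. The term $\epsilon_{\beta}$ matters. Let $G$ be simply connected of
type $E_6$, and let $p=g=2$. Among the types $m\omega_4^{\vee}$ with
$0<m\in\frac16\Z$, the embedding fails for $m=\frac16$ and $m=\frac12$, and it
holds for $m=\frac13$ and for all $m>\frac12$. For $n\ge2$ we do not have such a
type by type classification.

In terms of schemes, a $G$-bundle $E$ on $X$ defines a finite radicial morphism
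$S^{\tau}(E)\to S^{\ngtr\tau}(E)$ whose source represents the relative canonical
reductions of type $\tau$. Whenever $j_{\tau}$ is an embedding, $S^{\tau}(E)$ is a
locally closed subscheme of $S$, and canonical reductions of type $\tau$ are
defined over the ground field.

The proofs start from the method of Ramanan and Ramanathan [R-R]. An
infinitesimal deformation of a canonical reduction gives a vector whose
instability flag is not defined over the function field. We find a normal form
for such vectors, show that one Frobenius pull back makes the flag rational, and
use the canonical connection to bend the flag into one that descends. Our
examples are built from Frobenius direct images, as are those of [He] and [Pa].

Section 2 collects the tools, and section 3 contains the Lie theory. In section 4
we prove that a deformation forces the inequalities, and in section 5 we
construct deformations when the inequalities hold. The two theorems are deduced
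in section 6.

\section{Some facts about instability and Frobenius}

In sections 2 to 5, $k$ is an algebraically closed field of characteristic
$p>0$. We denote by $X$ a smooth polarized projective variety of dimension $n$
over $k$, by $K$ its function field, and by $K_s\subset\ov K$ a separable and an
algebraic closure. We write $\ell=\ell(X)$. Bundles, sections and reductions are
defined on open subsets with complement of codimension $\ge2$. A parabolic
reduction over $K$ extends to such a subset.

\stm\label{canonical}{\bf Canonical reductions.}
The following facts hold over any algebraically closed field ([Be] for curves,
[G-N, section 4] in general). A $G$-bundle $E$ has a unique canonical reduction.
Its type $\HN(E)$ is the largest among the types of reductions of $E$ to standard
parabolics. If $\HN(E)=\tau$, any reduction of type $\tau$ to the parabolic $P$
attached to $\tau$ is the canonical one.

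\stm\label{filtrations}{\bf Filtrations.}
Let $L$ be reductive with maximal torus $T$. We identify virtual characters and
co-characters by a Weyl invariant inner product. For $\lambda\in\Q\otimes X_*(T)$
and a $T$-module $V$, let $V(\lambda\ge a)$ be the sum of the weight spaces on
which $\lambda\ge a$, and similarly for other conditions. Let $Q(\lambda)$ be the
parabolic with Lie algebra $\fl(\lambda\ge0)$, and $L(\lambda)$ its Levi subgroup.
A reduction of an $L$-bundle to $Q(\lambda)$ assigns a degree $\deg\chi$ to every
$\chi$ orthogonal to the roots of $L(\lambda)$. If the bundle is semistable of
type $\tau$, then $\deg\lambda\le(\lambda,\tau)$.

\stm\label{Kempf}{\bf Optimal co-characters.}
Let $v\ne0$ be an unstable vector in an $L$-module $V$. Let $h$ be of least norm
such that some conjugate of $v$ lies in $V(h\ge2)$, and replace $v$ by that
conjugate. We call $h$ {\it optimal} for $v$. By Kempf [Ke], the closed subscheme
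$$Z_v=\{\,uQ(h)\mid u^{-1}v\in V(h\ge2)\,\}\subset L/Q(h)$$
has a single point. A given $h$ is optimal for a vector $v\in V(h\ge2)$ if and only
if the component of $v$ in $V(h=2)$ is not a zero of some semi-invariant of $L(h)$
whose character is a positive multiple of $h$. This is the Kirwan-Ness criterion;
see [R-R, Proposition 1.12] and [C-P, section 2].

\begin{lemma}\label{semi-invariant}
Let $\F$ be an $M$-bundle, and let $W_1,W_2$ be $M$-modules. Let $u$ be a section of
$\F(W_1)$ and $\vartheta$ a section of $\Omega_X\otimes\F(W_2)$. Suppose that a
semi-invariant on $W_1\oplus W_2^n$, of character $\chi$ and of degree $b$ in
$W_2^n$, is nonzero at the generic value of $(u,\vartheta)$. Then
$\deg\chi_*\F\ge-b\ell$.
\end{lemma}

\proof The dual $\Sigma$ of the space of all such semi-invariants is a polynomial
representation of $GL_n$ of degree $b$. Evaluation gives a nonzero section of
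$\chi_*\F\otimes\Sigma(\Omega_X)$. Some Frobenius pull back of $\Omega_X$ has
strongly semistable Harder-Narasimhan quotients [L-1, Theorem 2.7], and
irreducible representations preserve strong semistability [R-R, Theorem 3.23].
Hence $\mu_{\max}(\Sigma(\Omega_X))\le b\ell$. \qed

\stm\label{Frobenius}{\bf Frobenius direct images.}
For a vector bundle $\E$, the bundle $F^*F_*\E$ has a canonical filtration with
quotients $\E\otimes T^i\Omega_X$, where $T^i$ is the truncated symmetric power.
Generically $\oplus_iT^i\Omega_X=K[t_1,\ldots,t_n]/(t_1^p,\ldots,t_n^p)$. For a
subsheaf $\W\subset F_*\E$, the graded sheaf of $F^*\W$ is generically stable under
the $\partial/\partial t_i$ (see [Su, section 3]).

Let $\E$ be a line bundle. The leading monomials of this graded sheaf form a set
$\Sigma$ of $\rank\W$ monomials which is closed under taking divisors. Since
$\mu_{\max}(T^i\Omega_X)\le i\ell$, we get
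\begin{equation}\label{monomials}
p\deg\W\le\sum_{t^a\in\Sigma}(\deg\E+|a|\ell).
\end{equation}
Each variable has average exponent at most $(p-1)/2$ on $\Sigma$. Therefore
$p\,\mu(\W)\le\deg\E+n(p-1)\ell/2$.

\begin{lemma}\label{fixed}
Let $A$ be a group of automorphisms of $L$ which either preserves a pinning or
consists of conjugations by elements of $T(k)$. Let $L_1$ be the reduced identity
component of $L^A$. If $E_1$ is a semistable $L_1$-bundle whose type is central in
$L$, then the induced $L$-bundle is semistable, of the same type.
\end{lemma}

\proof By uniqueness, the canonical reduction of the induced bundle, say to $Q$,
is fixed by $A$. So it is a section of the bundle associated to $E_1$ whose fiber
is one component of $(L/Q)^A_{red}$. By the Bruhat decomposition this component is
a flag variety of $L_1$. The anticanonical bundle of $L/Q$ is ample on it, and its
weights vanish on the type of $E_1$. As $E_1$ is semistable, it has degree $\ge0$
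along the section. For a canonical reduction this forces $Q=L$. \qed

\section{Graded Lie algebras and irrational instability flags}

In this section $G$ is simple, adjoint and simply laced, with
$(\alpha,\alpha)=2$ for roots $\alpha$. We fix $\nu\in X_*(T)$ and the grading
$\ggg=\oplus\ggg_j$ that it defines. Let $L$ be the centralizer of $\nu$, and put
$V=\ggg_1$. A subscript $e$ denotes the stabilizer of $e$. A {\it special
diagram} is a Dynkin diagram with a marked node which is
$$(D_4,\alpha_2)\mbox{ if }p=2,\qquad(E_6,\alpha_4)\mbox{ if }p=3,\qquad
(E_8,\alpha_5)\mbox{ if }p=5.$$
The unusual centralizer attached to the last of these also appears in Premet's
work [Pr].

\begin{proposition}\label{normal form}
Let $0\ne v\in V$ satisfy $v^{[p]}=0$, and suppose that $Z_v$ is not reduced. Then
$p\le5$, and $v$ is $L$-conjugate to a sum of root vectors
$e=\sum_{\alpha\in J}e_{\alpha}$. Here $J$ is part of a base of $\Phi$, and its
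components have type $A_{b-1}$ with $b\le p$. The sum $h$ of the positive roots
spanned by $J$ is optimal for $e$. Moreover:

(a) $[\fl(h=j),e]=V(h=j+2)$ for all $j\ge0$.

(b) The space $U=\fl_e(h<0)$ has a basis $x_1,\ldots,x_r$ with $r\ge1$, where
$x_i=(\ad e)^{p-1}e_{\delta_i}$ has $h$-weight $-1$. The roots $\delta_i$ are
distinct modulo $\Z J$. The component $J_i\cup\{\delta_i\}$ of $\delta_i$ in the
Dynkin diagram of $J\cup\{\delta_i\}$ is special, with $\delta_i$ marked.
\end{proposition}

\proof {\it Step (1): degeneration.} Let $h$ be optimal for $v$, and let $v_2$ be
the component of $v$ in $V(h=2)$. Let $L^{\perp}\subset L(h)$ be the reduced
connected kernel of a multiple of the character $h$. Choose $e$ in the closed
$L^{\perp}$-orbit in $\ov{L^{\perp}v_2}$. Then $e\in\ov{Q(h)v}$, so $e^{[p]}=0$. By
\ref{Kempf}, $h$ is optimal for $e$. It is optimal for the action of $G$ as well,
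because the optimal parabolic in $G$ is normalized by $\nu$ and so has an optimal
co-character commuting with $\nu$.

The reduced identity component of $L(h)_e$ lies in $L^{\perp}$. It is reductive
because the orbit is closed [Ri]. We may assume that $T$ contains a maximal torus
$T_e$ of it. Let $M$ be the centralizer of $T_e$ in $G$, and put $M_0=M\cap L$.
The co-character $2\nu-h$ fixes $e$ and is central in $L(h)$, so it lies in
$\Q\otimes X_*(T_e)$. Thus $h=2\nu$ on the roots of $M$, and $h\perp X_*(T_e)$.

It follows that $T_e$ is the reduced identity component both of $(M_0)_e$ and of
the center of $M$. Now $\dim\mm_1\le\dim M_0/T_e$, since in characteristic zero
$M_0$ has a dense orbit on $\mm_1$. So equality holds and $M_0e$ is dense in
$\mm_1$. Choose a base $J$ for $M$ on which $\nu\ge0$. If $\nu\ge2$ on some
$\alpha\in J$, its fundamental co-weight would fix $e$, which is impossible. So
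each simple factor of $M$ carries the grading of a distinguished parabolic in the
sense of Bala and Carter.

{\it Step (2): the prime is bad.} A nonzero tangent vector of $Z_v$ is an element
$y\in\fl(h<0)$ with $[y,v]\in V(h\ge2)$. Its lowest component commutes with $v_2$.
By semicontinuity $U\ne0$. Let $\chi$ be a weight of $T_e$ on $U$. It is nonzero,
as $h$ vanishes on $\mm_0$. Let $M'\supset M$ be the centralizer of the
codimension one subtorus of $T_e$ killed by $\chi$.

Suppose that $p$ is good for a Levi subgroup $H\supset M$. Replace $H$ by a
product of general linear groups and simply connected simple groups not of type
$A$, with the same adjoint group. Then $H_e$ is smooth and $\mathfrak h$ has a
nondegenerate invariant form [Ja-1, section 2]. By Kempf's theorem
$\mathfrak h_e\subset\mathfrak h(h\ge0)$. Dually,
$[e,\mathfrak h(h=j)]=\mathfrak h(h=j+2)$ for $j\ge0$. The first conclusion is
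false for $H=M'$. Hence $p\le3$, or $p=5$ and $M'=G$ has type $E_8$.

{\it Step (3): $\mm_p=0$.} If $p=5$ then $p$ is good for $M$, and the second
conclusion above gives $\mm_5=(\ad e)^5\mm_0=0$. Let $p\le3$. By density the
$p$-th power map vanishes on $\mm_1$. A root of $M$ of degree $p$ is a sum
$\gamma_1+\cdots+\gamma_p$ of roots of degree $1$ whose partial sums are roots.
These span an irreducible subsystem of rank $\le3$, hence of type $A$, and a
matrix computation gives $(\sum e_{\gamma_i})^{[p]}\ne0$. So no such root exists.

By the tables in [Ca, 5.9], the distinguished gradings of simply laced simple
groups with top degree $\le4$ are the principal gradings of $A_1,\ldots,A_4$, and
$D_4(a_1)$, which has top degree $3$. For $p=5$ the group $M$ has semisimple rank
$7$ in $E_8$, so its type is $A_4+A_2+A_1$ or $A_4+A_3$. In all cases $J$ and $h$
are as asserted, $M_0=T$, and $e=\sum_Je_{\alpha}$ after conjugation by $T$.

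{\it Step (4): the kernel of $\ad e$.} Let $\chi\ne0$ be a weight of $T_e$ on
$\ggg$, and let $\delta$ be the lowest root in its weight space $\ggg^{\chi}$. Then
$J\cup\{\delta\}$ is a Dynkin diagram. As a module for $\prod SL_{b_i}$ we have
$\ggg^{\chi}=\bigotimes\Lambda^{a_i}k^{b_i}$, where $\delta$ is joined to the
$a_i$-th node of the $i$-th component of $J$ (see [A-B-S]). The highest $h$-weight
is $\sum a_i(b_i-a_i)$. A Dynkin diagram has at most one branch node, which has
three neighbours, and it does not contain the affine diagram of $E_6$. For our $J$
it follows that this weight is $\le2p-1$, with equality exactly when the
component of $\delta$ is special.

As $b_i\le p$, the simple modules $k^{b_i}$ give a homomorphism $SL_2\to M$ with
nilpotent element $e$ and co-character $h$. Each $\ggg^{\chi}$ is a summand of a
tensor product of these modules, so it is tilting [Ja-2, II.E]. The kernel of $e$
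on the indecomposable tilting module of highest weight $c$ is as follows. For
$c<p$ the module is simple, and the kernel has weight $c$. For $p\le c\le2p-2$ it
is free of rank $2$ over $k[e]/(e^p)$, and the kernel has weights $c$ and
$2p-2-c$. For $c=2p-1$ it is the space of binary forms in $s,t$ of degree $2p-1$,
with $e=s\,\partial/\partial t$. The kernel is then spanned by $s^{2p-1}$ and by
$s^{p-1}t^p$, which has weight $-1$ and is a multiple of $e^{p-1}t^{2p-1}$.

This proves (b). These modules are self dual, so the cokernel of $\ad e$ on
$\ggg^{\chi}$ has weights $\le1$. Also $[{\rm Lie}\,T,e]=\mm_1$ because $G$ is
adjoint. This proves (a). By (a), $Q(h)e$ is open in $V(h\ge2)$. As
$e\in\ov{Q(h)v}$, we get $v\in Q(h)e$. \qed

\stm\label{second base}{\bf A second base.}
Let $\Psi_i$ be the root system with base $J_i\cup\{\delta_i\}$. It contains every
root of $G$ in its span, as it lies in no larger simply laced system of the same
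rank. We have $\nu=1$ on $J_i$ and $\nu(\delta_i)=1-p$. In Bourbaki's numbering,
write $134$ for $\alpha_1+\alpha_3+\alpha_4$, and so on. Computing inner products
shows that the following list is again a base of $\Psi_i$, in Bourbaki's order.
$$\begin{array}{ll}
D_4:&12,\ \ -2,\ \ 23,\ \ 24;\\
E_6:&134,\ \ 345,\ \ 245,\ \ -23445,\ \ 234,\ \ 456;\\
E_8:&34567,\ \ 23456,\ \ 12345,\ \ 45678,\ \ -\gamma,\ \ 24567,\ \ 13456,\ \ 23445.
\end{array}$$
Here $\gamma$ has coefficients $(1,2,2,4,4,3,2,1)$. Let $J_i'$ be the set of
unmarked nodes of the new base. Let $\eta_i$ and $\varpi_i$ be the fundamental
weights of the marked node for the old and the new base. Both lie in $\Z\Psi_i$
and have square norm $p(p-1)$.

On the new base, $\nu$ is $0$ on $J_i'$ and $1$ on the marked node. So
{\it $\varpi_i$ is the projection of $\nu$ to the span of $\Psi_i$}. Also $\eta_i$
is $1$ on $J_i'$ and $1-p$ on the marked node. The vector $x_i$ is a combination of
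the $e_{\alpha}$ with $\alpha\in J_i'$. Up to sign its coefficients count chains of
length $p-1$ in a product of Young lattices. By the hook formula they divide
$(p-1)!$, so they are nonzero. Thus the two bases play symmetric roles, with
$x_i$ in place of $\sum_{J_i}e_{\alpha}$.

Let $h_i$ and $h_i'$ be the sums of the positive roots spanned by $J_i$ and by
$J_i'$. Evaluating on the bases gives
\begin{equation}\label{relations}
2\varpi_i=h_i+\eta_i,\qquad3\eta_i=h_i+2h_i',\qquad|h_i|^2=3p(p-1).
\end{equation}

For the rest of this section $G$ has type $E$. Then $J$, being a subdiagram of
$E_8$, has type $3A_1$ or $4A_1$ if $p=2$, type $2A_2+A_1$ or $2A_2+2A_1$ if $p=3$,
and type $A_4+A_3$ if $p=5$. Let $\nn_i$ be the sum of the root spaces for the
roots which are neither in $\Psi_i$ nor orthogonal to $\Psi_i$. Let $\chi_i$ be the
weight of $T_e$ on $x_i$, which is proportional to $\eta_i$.

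\begin{lemma}\label{structure}
(a) The space $\nn_i$ is free over $k[e,x_i]/(e^p,x_i^p)$, and $\ad x_i$ is
injective on $\nn_i(\eta_i<0)$.

(b) The $x_i$ commute. For $i\ne j$ we have $\eta_i\perp\eta_j$, $J_i\ne J_j$ and
$x_j\in\nn_i$. In particular $r\le4,2,1$ for $p=2,3,5$, and $r\ge2$ forces $J$ to be
$4A_1$ or $2A_2+2A_1$.

(c) The groups $Q(h)_e$ and $L(h)_e$ are smooth, and $L(h)_e\to GL(U)$ is smooth
and surjective.

(d) Every function on $Z_e$ that vanishes at its point has $p$-th power zero.
\end{lemma}

\proof (a) For $p=5$ we have $\nn_i=0$. Otherwise a root in $\nn_i$ projects to a
nonzero weight of $\Psi_i$ of square norm $<2$, that is, to a minuscule weight.
Hence $|\eta_i|\le p-1$ on $\nn_i$. A weight orthogonal to all the components
$A_{p-1}$ of $J_i$ lies in $\Z\Psi_i$. So each $\ggg^{\chi}\subset\nn_i$ has a tensor
factor $\Lambda^ak^p$ with $0<a<p$, and $e$ acts freely. By symmetry $x_i$ acts
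freely.

The set of $(a,b)$ for which $ae+bx_i$ does not act freely is closed. It is stable
under $\nu$ and $\eta_i$, which scale $a$ and $b$ independently. It contains neither
axis, so it has no nonzero point. By Dade's lemma [Da], a module on which every
nonzero linear combination of the generators acts freely is free. Finally, the
kernel of $x_i$ on $\nn_i$ is $x_i^{p-1}\nn_i$, on which $\eta_i\ge0$.

(b) The co-character $2\nu-h$ takes the value $1$ on every $\chi_i$. So $\chi_j$ is
not a multiple of $\chi_i$, and the roots of $\ggg^{\pm\chi_j}$ are not in $\Psi_i$.
For $p=5$ this already gives $r=1$. By Step (4), both $\ggg^{\chi_j}$ and its dual
$\ggg^{-\chi_j}$ contain a vector of $h$-weight $-1$ killed by $e$. These two
vectors commute with $x_i$, since $\ad e$ is injective on
$\ggg^{\chi_i\pm\chi_j}(h=-2)$. By (a), $(\eta_i,\pm\chi_j)\ge0$. So
$\eta_i\perp\eta_j$.

If $J_i=J_j$, the projection of $\delta_j$ to the span of $\Psi_i$ would have square
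norm $2-1/(p(p-1))$, which is not the square norm of a weight of $\Psi_i$. So
$J_i\ne J_j$. By the list of possible $J$, the two sets share a component, and so
$x_j\in\nn_i$.

(c) Smoothness of the stabilizers follows from Proposition \ref{normal form}(a).
By (a), the kernel of $e$ on $\nn_i$ is free over $k[x_i]/(x_i^p)$. So for $j\ne i$ we
can write $x_j=[y,x_i]$ with $y\in\fl_e(h=0)$ of weight $\chi_j-\chi_i$. These
elements, together with the differentials of the $\eta_i$, act on $U$ as the
elementary matrices. So the map of Lie algebras is onto.

(d) In the big cell, $Z_e$ is the stabilizer of $e$ in the unipotent group with Lie
algebra $\fl(h<0)$. Its ring is generated by $T_e$-eigenvectors $z_1,\ldots,z_r$
dual to the $x_i$. Their weights are linearly independent, so the ideal of
relations is monomial. It is therefore enough to prove $z^p=0$ in the quotient
$R=k[z]/(z^q)$ by the $z_j$ with $j\ne i$, where $z=z_i$.

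Suppose $q>p$, and let $u$ be the tautological $R$-point of $Z_e$. Its coordinate
for a root of weight $c\chi_i$, with $c$ a positive integer, is a multiple of $z^c$.
Its other coordinates vanish. Such a root lies in $c\delta_i+\Z J$, hence in
$\Psi_i$, and it is a root of height $c\le p-1$ for $J_i'$.

Let $\phi(z)$ be the root subgroup of the $SL_2$ attached to $x_i$ as in Step (4).
Apply Step (4) to the second base. The vector $\sum_{J_i}e_{\alpha}$ corresponds to
$s^{p-1}t^p$, and the other terms of $e$ are fixed by $\phi$. Hence
$\phi(z)e=e+z^pe'$ with $e'\ne0$. If $u\ne\phi(z)$, the lowest term of
$\phi(z)^{-1}u$ is $z^cy$ with $2\le c<p$ and $0\ne y\in\fl(h=-c)$. Then $ue=e$ gives
$[y,e]=0$, contradicting Proposition \ref{normal form}(b). So $u=\phi(z)$ and
$z^pe'=0$, a contradiction. \qed

\section{Deformations of canonical reductions}

We return to the notation of the Introduction. As an $L$-module, $\ggg/\ppp$ is the
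direct sum over the minimal roots $\beta$ of the modules $V_{\beta}$ spanned by the
root spaces for the roots in $-\beta+\Z I$.

\begin{theorem}\label{necessary}
Let $E$ be a semistable $L$-bundle of type $\tau$ such that $E(\ggg/\ppp)$ has a
nonzero section. Then there is a $p$-critical root $\beta$ with
$\langle\beta,\tau\rangle\le c(p,n)\ell$. If $X$ is a curve, $\beta$ can be chosen
to satisfy (\ref{criterion}), where $\xi$ is the rounding that represents the
degree of $E$.
\end{theorem}

The proof occupies this section.

\stm\label{reduction}{\bf Reduction to a simply laced maximal parabolic.}
Choose a nonzero section $s$ of some $E(V_{\beta})$, with
$m=\langle\beta,\tau\rangle>0$ as large as possible. Then $s^{[p]}=0$, since it lies
in a summand of slope $-pm$. Replace $G$ by the adjoint group with diagram
$\Gamma_{\beta}$, and $L$ by its image there. The bundle $E$ stays semistable, and
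$V_{\beta}$ and the relevant $f_{\alpha}$ do not change. Now $V_{\beta}=\ggg_1$ for
$\nu=-\omega_{\beta}^{\vee}$, and $\tau=-m\nu$.

If $G$ is not simply laced, it is the connected fixed group of a pinned
automorphism of a simply laced group, and $V_{\beta}$ is the fixed subspace of the
corresponding module. By Lemma \ref{fixed} we may pass to that group. If $\beta$ is
long, it has one lift, which has the same coefficient in the highest root. The
entry for $F_4$ in the table is the restriction of the entry for $E_6$. If $\beta$
is short, then $s$ has a nonzero component in the summand of one lift
$\tilde\beta$, and that component has $p$-th power zero. The diagram
$\Gamma_{\tilde\beta}$ has type $A$, or type $D_5$ with $\tilde\beta$ an end node.
So $\tilde\beta$ is not critical, which \ref{is critical} shows to be impossible.
We may therefore assume that we are in the setting of section 3.

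\stm\label{is critical}{\bf The root $\beta$ is critical.}
Let $v\in V\otimes\ov K$ be the generic value of $s$, and let $h$ be optimal for
it. The reductions for which $s$ lies in $V(h\ge2)$ form a closed subscheme
$Y\subset E_K/Q(h)$, with $Y_{\ov K}\cong Z_v$. If $Z_v$ were reduced, $Y$ would be
a $K$-point. Then \ref{filtrations}, \ref{Kempf} and Lemma \ref{semi-invariant}
would give
$$0\le\deg h\le(h,\tau)=-m|h|^2/2<0.$$
Here we use $(h,2\nu-h)=0$, which holds because $2\nu-h$ acts trivially on
$V(h=2)$. So Proposition \ref{normal form} applies over $\ov K$. By
\ref{second base}, $\Psi_1$ contains a root of degree $p$, and for $p=5$ the
co-character $\nu$ is conjugate to the fifth fundamental co-weight of $E_8$. Hence
$\beta$ is $p$-critical.

\stm{\bf Type $D$.} Here $p=2$. The bundle $E$ amounts to a semistable vector
bundle $\V$ and a bundle $\W$ with a nondegenerate quadratic form $q$ with values
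in a line bundle $\N$. Totally singular subsheaves of $\W$ have slope at most
$\mu(\W)=\frac12\deg\N$, and $\mu(\V)=\mu(\W)+m$. The section is a map
$s:\V\to\W$, and $s^{[2]}$ is the pull back of the polar form of $q$.

As $s^{[2]}=0$, the composite $q\circ s$ is a linear map $\V\to F_*\N$. It is
nonzero, because the image of $s$ has slope $\ge\mu(\V)>\mu(\W)$. By
\ref{Frobenius}, $2\mu(\V)\le\deg\N+n\ell/2$. Thus $m\le n\ell/4$, which proves the
theorem in type $D$.

For $n\ge2$ the sheaves $\V$ and $\W$ may be twisted by a $\GG_m$-valued $2$-cocycle
$a$. Then $\N$ is twisted by $a^2$ and $F_*\N$ by $a$. The argument is unchanged,
since it involves only differences of slopes and the filtration of
\ref{Frobenius} is defined locally.

\stm{\bf Type $E$: the connection form.}
By Lemma \ref{structure}(d), $Y$ has a point over $K^{1/p}$. So $\F=F^*E$ has a
reduction to $Q(h)$ in which $F^*s$ lies in $V(h\ge2)$. The frames of this
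reduction in which $F^*s$ equals $e$ form a torsor under the smooth group
$Q(h)_e$. Choose such a frame over $K_s$. In it the canonical connection of $\F$ is
$d+\theta$. Its curvature and $p$-curvature vanish, and
$\theta\in\Omega_{K_s}\otimes\fl_e$ because $F^*s$ is horizontal.

\begin{lemma}\label{estimate}
Let $\lambda_0,\zeta\in\Q\otimes X_*(T)$ take the values $2$ and $0$ on $J$. Suppose
that every weight occurring in $\theta$ has $\lambda_0>0$, or has $\lambda_0=0$ and
$\zeta\le1$. Let $\ov\theta$ be the part of $\theta$ with $\lambda_0=0$ and
$\zeta=1$. Let $\mathcal C$ be the cone spanned by the roots occurring in $e$ and
$\ov\theta$. Assume the following.

(i) $\lambda_0-w\zeta\in\mathcal C$ for all small rational $w\ge0$.

(ii) Some subtorus of $T_e$, whose centralizer in $L$ is $T$, preserves the span of
the values of $\ov\theta$.

Then $E$ has a reduction to $Q(\lambda_0)$ with $p\deg\chi\ge-(\chi,\zeta)\ell$ for
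all $\chi\in\mathcal C$ orthogonal to the roots of $L(\lambda_0)$. In particular
$$m\le\frac{2(\lambda_0,\zeta)}{p\,|\lambda_0|^2}\,\ell.$$
\end{lemma}

\proof Put $\lambda=\lambda_0-w\zeta$ with $w>0$ small. Then
$Q(\lambda)\subset Q(\lambda_0)$, and in our frame
\begin{equation}\label{frame}
F^*s\in V(\lambda\ge2),\qquad\theta\in\Omega\otimes\fl(\lambda\ge-w),
\end{equation}
with leading terms $(e,\ov\theta)$. A change of frame by $Q(\lambda)(K_s)$ preserves
(\ref{frame}), and acts on the leading terms through $L(\lambda)$.

Let $\chi\in\mathcal C$ be orthogonal to the roots of $L(\lambda)$. We claim that some
semi-invariant of $L(\lambda)$, with character a positive multiple of $\chi$, is
nonzero at $(e,\ov\theta)$. If not, the Hilbert-Mumford criterion [Ki] gives over
$\ov K$ a co-character $\rho$ of $L(\lambda)$ with $(\chi,\rho)<0$ along which
$(e,\ov\theta)$ has a limit. The torus in (ii) preserves the set of such $\rho$. So
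it normalizes Kempf's optimal parabolic, and $\rho$ can be chosen to commute with
it. Then $\rho\in X_*(T)$ and $\rho\ge0$ on $\mathcal C$, a contradiction. By the
claim, $\chi$ lies in the cone of roots occurring in any $L(\lambda)$-conjugate of
$(e,\ov\theta)$.

Next we show that the $Q(\lambda)$-reduction given by our frame is defined over $K$.
A Galois conjugate frame also satisfies (\ref{frame}). By the Bruhat
decomposition we can change both frames by elements of $Q(\lambda)(K_s)$ so that
they differ by a constant representative of an element $\sigma$ of the Weyl group
of $L$. Then (\ref{frame}) holds in one frame for both $\lambda$ and $\sigma\lambda$.
So $\sigma\lambda-\lambda\ge0$ on the roots occurring in the leading terms for
$\lambda$. Their cone contains $\lambda$, by (i) and the claim. Hence
$(\sigma\lambda,\lambda)\ge|\lambda|^2$, and $\sigma\lambda=\lambda$ as required.

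The leading terms are now those of $F^*s$ and of the second fundamental form of
this reduction, so they are regular in codimension one. A semi-invariant of
character $a\chi$ has degree $a(\chi,\zeta)$ in $\ov\theta$. Lemma
\ref{semi-invariant} gives $\deg\chi\ge-(\chi,\zeta)\ell$ on $\F$. The induced
reduction to $Q(\lambda_0)$ is horizontal, so it is the Frobenius pull back of a
reduction of $E$. This proves the first assertion. For the second, take
$\chi=\lambda_0$ and use $\deg\lambda_0\le-m(\lambda_0,\nu)=-m|\lambda_0|^2/2$. The
last equality holds because $2\nu=\lambda_0$ on $\mathcal C$. \qed

\stm\label{gauge}{\bf Choice of the frame.}
In this paragraph, degree means $h$-weight. By Lemma \ref{structure}(c) we can
arrange that the part of $\theta$ of degree $-1$ is $\sum_{i\le d}\omega_ix_i$, with
linearly independent $1$-forms $\omega_i$. Thus $d\le\min(n,r)$. Also $d\ge1$, since
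otherwise the reduction would descend to a $K$-point of $Y$. Put
$$\zeta=\eta_1+\cdots+\eta_d,\qquad\lambda_0=h+\zeta,\qquad N=\fl_e(\lambda_0<0).$$
Then $N$ is a graded module over $\Lambda=k[x_1,\ldots,x_d]/(x_1^p,\ldots,x_d^p)$.
We want to remove the component $\theta_N$ of $\theta$ in $N$.

A weight vector in $N$ of degree $\ge0$ has $\eta_i<0$ for some $i\le d$. On $\Psi_i$ we
have $\lambda_0=2\nu$, which vanishes on $\fl$. So the vector lies in $\nn_i$, and it is
not killed by $x_i$. Hence the socle of $N$ has the basis $x_{d+1},\ldots,x_r$. Let
$\wh N\supset N$ be the graded injective hull. It is free on $r-d$ generators of
degree $d(p-1)-1$.

Let $y$ be the lowest component of $\theta_N$, of degree $j\ge0$. Complete the
$\omega_i$ to a basis of $\Omega_{K_s}$, with dual derivations $D_i$. In $N$ and in
degree $j-1$, the vanishing of the curvature reads
$$[x_a,y(D_b)]=[x_b,y(D_a)]\quad(a,b\le d),\qquad[x_a,y(D_b)]=0\quad(a\le d<b).$$
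So $y(D_b)$ lies in the socle, and hence vanishes, for $b>d$. Now expand the
$p$-curvature along $D_a$ by Jacobson's formula. Every term in $N$ involves
$\theta_N$, so the only one of degree $j-p+1$ is $(\ad x_a)^{p-1}y(D_a)$. This
therefore vanishes.

These relations say that $x_a\mapsto y(D_a)$ defines a $\Lambda$-linear map on the
maximal ideal of $\Lambda$. Hence $y(D_a)=x_au$ for all $a\le d$, for some
$u\in\wh N\otimes K_s$ of degree $j+1$. Suppose that $u\in N\otimes K_s$. Successive
corrections, using Proposition \ref{normal form}(a), give a unipotent element of
$Q(h)_e(K_s)$ with leading term $-u$. Changing the frame by it removes $y$ and does
not alter $\theta$ in degrees $<j$. Thus if $N=\wh N$ we can achieve $\theta_N=0$.

If $d=r$ then $N=0$. If $d=1$ then $N$ is a direct summand of the kernel of $e$ on
$\nn_1$. It is then free by Lemma \ref{structure}(a), and $N=\wh N$.

In the remaining cases $p=2$ and $2\le d<r\le4$. Write
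$J=\{\gamma_1,\ldots,\gamma_4\}$ with $J_i=J-\{\gamma_i\}$. The $\gamma_i$ and the
$\eta_i$ are mutually orthogonal roots on which $\nu=1$, and
$2\delta_i=\eta_i-\sum_{J_i}\gamma$. Let $\{a,b,c,j\}=\{1,2,3,4\}$ with
$a,b\le d<j\le r$. The vector
$$\textstyle\frac12(\gamma_c-\eta_a-\eta_b+\eta_j)$$
has square norm $2$, and is congruent to $\delta_a+\delta_b+\delta_j$ modulo the root
lattice. So it is a root. Its root vector $y'$ lies in $N$. By Lemma
\ref{structure}(a), $[x_a,[x_b,y']]$ is a nonzero multiple of $x_j$. For $d=2$ this
shows that $N=\wh N$.

For $(d,r)=(3,4)$ we get three vectors $y_1,y_2,y_3$, indexed by $c$. They span the
part of $\wh N$ of degree $1$, so $N$ and $\wh N$ agree in degrees $\le1$. We can
therefore remove the component of $\theta_N$ of degree $0$. The lowest component
cannot have degree $\ge2$, as $\wh N$ is zero in degrees $\ge3$. Also $\ad x_1$ is
injective on the span of $y_2,y_3$, and similarly for $x_2$ and $x_3$. We conclude
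that the frame can always be chosen so that one of the following holds.

(A) $\theta_N=0$.

(B) $p=2$, $(d,r)=(3,4)$, and the lowest component of $\theta_N$ is
$\sum_{i\le3}c_i\omega_iy_i$ with $c_i\in K_s$ and, say, $c_1\ne0$.

\stm{\bf The bound on $m$.}
In case (A) we apply Lemma \ref{estimate} to $\lambda_0$ and $\zeta$ as above. Where
$\lambda_0=0$ we have $\zeta=-h\le1$, so $\ov\theta=\sum\omega_ix_i$. By
(\ref{relations}), $\mathcal C$ contains $h,\eta_1,\ldots,\eta_d$, which gives (i).
For (ii) take $T_e$. We obtain
$$m\le\frac{2d(p-1)}{|h|^2+dp(p-1)}\,\ell,\qquad\mbox{where }|h|^2\ge3p(p-1).$$
For $d=1$ the right side is at most $\ell/(2p)$. For $p=2$ it is at most
$d\ell/4\le n\ell/4$. For $p=3$ and $d=2$ we have $n\ge2$ and $|h|^2=20$, so it equals
$\ell/4$.

In case (B), the eight roots $\gamma_i,\eta_i$ form an orthogonal basis, so
$h+\eta_1+\cdots+\eta_4=2\nu$. We apply Lemma \ref{estimate} to the pair $2\nu$ and
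$\zeta'=\eta_1+\eta_2+\eta_3+3\eta_4$. On $\fl$ we have $\zeta'=2\eta_4-h$ and
$|\eta_4|\le1$, and $N=\fl_e(\eta_4=1)$. So $\zeta'\le1$ on $\theta$, and
$\ov\theta=\sum_{i\le3}\omega_i(x_i+c_iy_i)$. The cone $\mathcal C$ contains the
$\gamma_i$, the vectors $\eta_1,\eta_2,\eta_3$, and the root of $y_1$. Hence it
contains $\gamma_1+\eta_4$, and (i) follows.

For (ii) take the torus generated by the $\eta_i+\eta_4$ with $i\le3$. It acts on $x_i$
and $y_i$ by the same character. A root that is trivial on it is a root of $M$ or is
$\pm\frac12(\eta_4-\eta_1-\eta_2-\eta_3)$, and none of these is a root of $L$. As
$(2\nu,\zeta')=12$ and $|2\nu|^2=16$, we get $m\le3\ell/4\le n\ell/4$. This proves
the first assertion of Theorem \ref{necessary}.

\stm{\bf The sharper bound on a curve.}
Now let $n=1$. Then $g\ge2$, $d=1$, and we are in case (A). By (\ref{relations}),
$\lambda_0=2\varpi_1+\gamma$, where $\gamma$ is $0$ or the only element of $J-J_1$. On
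the roots of $L$, $\varpi_1$ is integral and $|\gamma|\le1$. So
$Q(\lambda_0)\subset Q(\varpi_1)$. Lemma \ref{estimate} with $\chi=\varpi_1$ gives a
reduction of $E$ to $Q(\varpi_1)$ with
$$\deg\varpi_1\ge-(p-1)(g-1).$$

Conjugate by the Weyl group of $L$ so that $\pi=-\varpi_1$ is dominant for $I$.
Represent the degree of the reduction by
$\tau+\sum f'_{\alpha}\alpha^{\vee}\in X_*(T)$. Then $f'_{\alpha}\equiv f_{\alpha}$
modulo $\Z$. If $\langle\pi,\alpha^{\vee}\rangle>0$, semistability gives
$f'_{\alpha}\ge0$, and hence $f'_{\alpha}\ge f_{\alpha}$. As
$\langle\pi,\tau\rangle=p(p-1)m$, we get
$$p(p-1)m+\sum_{\alpha\in I}\langle\pi,\alpha^{\vee}\rangle f_{\alpha}\le(p-1)(g-1).$$

It remains to identify the sum in the cases of the table. For $p=2$, $\pi$ is a root,
so it is the highest root whose coefficient at $\beta$ is $2$. This gives the first
four rows.

For $p=3$, $\varpi_1$ is $6$ times the average of the roots of $\Psi_1$ of degree $1$.
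These span a summand $2\otimes3\otimes3$ of $V$ for the subsystem $J_1'$ of type
$A_1+2A_2$. Here a number stands for the standard module of that dimension. In
each of $2\otimes\Lambda^27$, $2\otimes3\otimes(N-3)$ and $4\otimes\Lambda^25$ such a
summand is unique up to conjugacy. It comes from the decomposition $7=3+3+1$,
from $N-3=3+(N-6)$, and from $4=3+1$, $5=2+3$, respectively. So $\pi$ restricts to
$2\omega_2$, $2\omega_{N-2}$ and $\omega_3+2\omega_6$ on the co-roots of $L$. These
are the last three rows, and Theorem \ref{necessary} is proved. \qed

\section{Bundles whose canonical reduction deforms}

Let $C$ be a smooth projective curve of genus $g\ge2$ over $k$, with canonical bundle
$\omega$. For a bundle $\E$ on $C$ we have
$$\deg F_*\E=\deg\E+(p-1)(g-1)\rank\E,\qquad(F_*\E)^*=F_*(\E^*\otimes\omega^{1-p}).$$
Call $\E$ {\it taut} if $\mu(\W)\le\mu(\E)-1/\rank\E$ for every nonzero subsheaf $\W$
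of smaller rank. This is a variant of the $(0,1)$-stability of Narasimhan and
Ramanan [N-R].

\begin{lemma}\label{taut}
(a) Taut bundles exist in every rank and degree.

(b) If $\E$ is taut, so is $F_*\E$.

(c) Let $0\to\A\to\V\to\B\to0$ be non-split, with $\A^*$ and $\B$ taut and
$\deg\B=\lceil\mu(\V)\rank\B\rceil$. Then $\V$ is semistable.
\end{lemma}

\proof (a) The dimension of the stack of pairs $\W\subset\E$ exceeds that of the
stack of bundles by $\chi(\W^*\otimes\E/\W)$. So every subbundle of a general $\E$ has
$\mu(\E/\W)-\mu(\W)\ge g-1\ge1$, and $\E$ is taut.

(b) Let $\E$ have rank $a$, and let $\W\subset F_*\E$ have rank $b<pa$. By
\ref{Frobenius}, the graded pieces of $F^*\W$ are subsheaves of $\E\otimes\omega^i$
of ranks $b_0\ge\cdots\ge b_{p-1}$. Hence
$$p\,(b\,\mu(F_*\E)-\deg\W)\ge(g-1)\sum_{i<j}(b_i-b_j)+\sum_{b_i<a}\frac{b_i}a.$$
As $b_{p-1}<a$, the first sum is at least the number of $i$ with $b_i=a$. So the right
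side is at least $b/a$.

(c) Put $\varepsilon(\W)=\deg\W-\mu(\V)\rank\W$ and $f=\varepsilon(\B)\in[0,1)$. By
tautness, $\varepsilon\le0$ on the proper subsheaves of $\B$, and $\varepsilon\le-f$ on
the nonzero subsheaves of $\A$. So a subsheaf of $\V$ with $\varepsilon>0$ would map
isomorphically onto $\B$. \qed

\stm\label{first kind}{\bf Bundles with quotient $F_*\E$.}
Let $b\ge pa$ and $\mu\in\frac1b\Z$. Then there is a semistable $\V$ of rank $b$ and
slope $\mu$ with a surjection $\V\to F_*\E$, where
$$\rank\E=a,\qquad\deg\E=\lceil pa\mu\rceil-a(p-1)(g-1).$$
Indeed, take $\E$ taut and $\B=F_*\E$. If $b=pa$ put $\V=\B$. Otherwise use Lemma
\ref{taut}(c). A non-split extension exists because $\mu(\A)\le\mu(\B)$.

\stm\label{second kind}{\bf Bundles of corank one in $F_*\E$.}
Let $p$ be odd and $0<d\le(p-1)(g-1)$. Choose a reduced divisor $D$ of degree
$(p-1)(g-1)-d$. Let $\B_d$ be the kernel of the Cartier operator
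$F_*(\omega(-D))\to\omega$, which is surjective. Then $\B_d$ has rank $p-1$ and degree
$d$. It is stable, because by (\ref{monomials}) a subsheaf $\W$ of rank $b\le p-2$ has
$$p\,\mu(\W)\le(b+1)(g-1)-\deg D\le d.$$

Now let $p=3$ and $\mu\in\frac1{3a-1}\Z$, and suppose that $d=\lceil2\mu\rceil$
satisfies $0<d\le2g-2$. We claim that there is a semistable $\V\subset F_*\E$ of rank
$3a-1$ and slope $\mu$, where
$$\rank\E=a,\qquad\deg\E=(3a-1)\mu-(a-1)(2g-2).$$
For $a=1$ take $\V=\B_d$. For $a>1$ choose $\E'$ of rank $a-1$ with taut dual and
$\deg F_*\E'=(3a-1)\mu-d$. Then $\mu(F_*\E')\le d/2$, so
$\mu(\E')\le3d/2-(2g-2)<d=\deg\omega(-D)$. Hence there is a non-split extension
$0\to\E'\to\E\to\omega(-D)\to0$.

Let $\V$ be the inverse image of $\B_d$ in $F_*\E$. It is an extension of $\B_d$ by
$F_*\E'$. A splitting would lift the surjection $F^*\B_d\to\omega(-D)$ to $\E$. The
kernel of that surjection is a line bundle of degree $2d>\mu(\E')$, so the lift would
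kill it and would split $\E$. A stable bundle of rank $2$ is taut. So $\V$ is
semistable by Lemma \ref{taut}.

\stm\label{lifting}{\bf Lifting along a quotient.}
Let $H\to H'$ be a quotient of a reductive group by some simple factors and a
central subgroup scheme, and let $\xi\in\pi_1(H)$. Then a semistable $H'$-bundle on $C$
whose degree is the image of $\xi$ lifts to a semistable $H$-bundle of degree $\xi$.

To see this, note first that semistable bundles exist in every degree, since the
unstable strata have positive codimension. Adding such bundles for the missing
factors, we may assume that the kernel is central. Reduce the given bundle to a
Borel subgroup. The degree of the resulting torus bundle is the image of a
representative of $\xi$. That torus bundle lifts because ${\rm Pic}^0(C)$ is
divisible, and this lifts the Borel bundle.

\begin{proposition}\label{sufficient}
Let $\beta$ be $p$-critical and let $\xi$ be a rounding of $\tau$ that satisfies
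(\ref{criterion}). Then there is a semistable $L$-bundle $E$ of degree $\xi$ on $C$
with $H^0(C,E(V_{\beta}))\ne0$.
\end{proposition}

\proof By \ref{lifting} we may assume that $G$ is adjoint with diagram
$\Gamma_{\beta}$. Put $m=\langle\beta,\tau\rangle$. We shall use the following
remark. For line bundles $\A$ and $\N$, the maps $F_*\A\to\N$ are the sections of
$\A^{-1}\N^p\omega^{1-p}$. So a nonzero map exists, for a suitable $\N$ of given
degree, as soon as
\begin{equation}\label{trace}
\deg\A\le p\deg\N-(p-1)(2g-2).
\end{equation}

{\it Step (1): $G$ is simply laced and all factors of $L$ have type $A$.} An $L$-bundle
of degree $\xi$ is obtained from vector bundles $\V_i$ of prescribed ranks $b_i$ and
slopes $\mu_i$, and a line bundle $\N$ of prescribed degree. A section of
$E(V_{\beta})$ is a trilinear form
$$\textstyle\bigotimes_i\Lambda^{a_i}\V_i\to\N,\qquad\mbox{where }\ \sum a_i=3\
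\mbox{ and }\ m=\sum a_i\mu_i-\deg\N.$$
We may change any $\mu_i$ by an integer if we adjust $\deg\N$. The forms below are the
analogues, for the Frobenius cover, of the forms by which Bhargava [Bh]
parametrizes rings of rank $2$, $3$ and $5$ and their ideals.

Let $p=2$. Then $b_i\ge2a_i$ for all $i$. Choose $\V_i\to F_*\E_i$ by \ref{first kind},
with $\E_i$ of rank $a_i$. Put $\A=\bigotimes\det\E_i$, and consider the composite
\begin{equation}\label{form}
\textstyle\bigotimes\Lambda^{a_i}\V_i\to\bigotimes\Lambda^{a_i}F_*\E_i\to F_*\A\to\N.
\end{equation}
The first two maps are onto. Put $\phi_i=\lceil pa_i\mu_i\rceil-pa_i\mu_i$. Then
(\ref{trace}) reads
\begin{equation}\label{cost two}
\textstyle2m+\sum\phi_i\le g-1.
\end{equation}

Let $p=3$. The modules that occur are $2\otimes3\otimes b$ with $b=3,4,5$,
$2\otimes\Lambda^2b$ with $b=6,7$, $b\otimes\Lambda^25$ with $b=3,4$, and
$\Lambda^38$. In each case one index, say $0$, has $b_0=3a_0-1$, and the others have
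$b_i\ge3a_i$. For $i\ne0$ choose $\V_i$ by \ref{first kind}. The number
$3m+\sum_{i\ne0}\phi_i-\mu_0$ is an integer, and we normalize it to be $0$. Put
$\phi_0=\lceil2\mu_0\rceil-2\mu_0$. Then \ref{second kind} provides
$\V_0\subset F_*\E_0$ if
\begin{equation}\label{cost three}
\textstyle\lceil2\mu_0\rceil=6m+\phi_0+2\sum_{i\ne0}\phi_i\le2g-2.
\end{equation}
By our normalization (\ref{trace}) is an equality. The map to $F_*\A$ in (\ref{form})
is generically onto, because one argument can run through the direct image of a
line subbundle of $\E'$ or of some $\E_i$ with $i\ne0$. So the form is nonzero.

The left sides of (\ref{cost two}) and (\ref{cost three}) are integers. The number
$\lceil a\mu_i\rceil-a\mu_i$ is $f_{\alpha}$ for the node $\alpha$ that carries the
highest weight of $\Lambda^a\V_i$, and it is $0$ if $a=b_i$. So in the cases of the
table these conditions are (\ref{criterion}). In the other cases at most one $\phi_i$
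can be nonzero, and it has coefficient $1$. The left side is then
$\lceil p(p-1)m\rceil$, and the condition again follows from (\ref{criterion}).

Let $p=5$. The module is $\V_0\otimes\Lambda^2\V_1$ with ranks $4$ and $5$. Normalize
$\mu_0=5m$. By (\ref{criterion}) we can take $\V_0=\B_{20m}$. Take $\V_1=F_*\L$ for a
line bundle $\L$. The map $\varphi\otimes(f\wedge f')\mapsto\varphi\,(f\,df'-f'\,df)$
is generically onto $F_*\A$, where $\A=\L^2\omega^2(-D)$. Condition (\ref{trace}) is an
equality, so we get a nonzero form.

{\it Step (2): $G$ is not simply laced and all factors of $L$ have type $A$.} The cases
are $(B_N,\alpha_{N-1})$, $(G_2,\alpha_2)$ and $(F_4,\alpha_2)$. They come from
$D_{N+1}$, $D_4$ and $E_6$ by identifying two or three of the $\V_i$ and requiring the
form to be symmetric in them. The form (\ref{form}) is symmetric if we make the same
choices for the identified indices. The numerical condition is that of Step (1).

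{\it Step (3): $L$ has a factor not of type $A$.} We pass to the Levi subgroup
$L_1\subset L$ in which this factor is replaced as follows. The last column is a
direct summand of the dual of $V_{\beta}$ under $L_1$.
$$\begin{array}{l|l|l}
(\Gamma_{\beta},\beta)&\mbox{replacement}&\mbox{summand}\\ \hline
(B_N,\alpha_j)&B_c\supset B_1&j\otimes S^22\\
(D_N,\alpha_j),\ c=N-j\mbox{ even}&D_c\supset D_2+\frac{c-2}2A_1&j\otimes2\otimes2\\
(D_N,\alpha_j),\ c=N-j\mbox{ odd}&D_c\supset D_3+\frac{c-3}2A_1&j\otimes\Lambda^24\\
(F_4,\alpha_1)&C_3\supset C_1+A_1&2\otimes S^22\\
(E_7,\alpha_1)&D_6\supset D_2+2A_1&2\otimes2\otimes2\\
(E_8,\alpha_1)&D_7\supset D_3+2A_1&2\otimes2\otimes4\\
(E_N,\alpha_6),\ N=7,8&D_5\supset D_3+A_1&(N-5)\otimes2\otimes4\\
(E_8,\alpha_7)&E_6\supset A_5&2\otimes\Lambda^26\\
(E_8,\alpha_8)&E_7\supset\{\alpha_2,\alpha_5,\alpha_7\}&2\otimes2\otimes2
\end{array}$$
In each row, every co-weight of the factor is congruent modulo its co-roots to a
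rational combination of co-roots of the subsystem. So the degree $\xi$ lifts to a
degree for $L_1$ that has type $\tau$. By Lemma \ref{fixed} and \ref{lifting}, it is
enough to apply Steps (1) and (2) to the summand.

Except for $(E_8,\alpha_6)$, the numerical condition for the summand is
$\lceil p(p-1)m\rceil\le(p-1)(g-1)$, which holds. For $(E_8,\alpha_6)$ we have
$f_1\in\{0,\frac12\}$, and the bundle of rank $4$ has odd degree exactly when
$f_1=\frac12$. So for $p=2$ condition (\ref{cost two}) is $2m+f_1+f_7\le g-1$, as
required.

There remains $(E_8,\alpha_6)$ with $p=3$, where we use other subgroups. If $f_1=0$,
the degree lifts in the same way to the Levi subgroup given by
$D_5\supset D_2+A_2$, and there is a summand $3\otimes3\otimes2$. If $f_1=\frac12$,
use $D_5\supset D_3+D_2$. This subgroup is the connected centralizer of an element of
$T(k)$, so Lemma \ref{fixed} applies. The module is
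$(3\otimes4\otimes2)\oplus(3\otimes4^*\otimes2')$. The bundle of rank $4$ has odd
degree, so it or its dual has slope $\equiv\frac14$ modulo $\Z$. For the corresponding
summand the left side of (\ref{cost three}) is $6m+\frac12=\lceil6m\rceil$. \qed

\begin{proposition}\label{sharp}
Let $p\in\{2,3,5\}$, and let $X=C^n$ with the same polarization on each factor. Then
there are $G$ and $\tau$, with $\Delta-I=\{\beta\}$ and
$\langle\beta,\tau\rangle=c(p,n)\ell$, and a semistable $L$-bundle $E$ of type $\tau$
defined on all of $X$, such that $H^0(X,E(V_{\beta}))\ne0$.
\end{proposition}

\proof The bundle $\Omega_X$ is a sum of $n$ line bundles of degree $\ell>0$.

Let $p=2$ and $\V=F_*\OO_X$. By \ref{Frobenius}, $\V$ is semistable of slope $n\ell/4$.
The identity of $\OO_X$ is an anisotropic quadratic form $q_0$ on $\V$, with polar form
zero. Give $\W=\V\oplus\V^*$ the form $q(v,v^*)=v^*(v)+q_0(v)$; compare [Pa] for curves.
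A totally singular subsheaf of $\W$ meets $\V$ in zero, so it embeds in $\V^*$ and has
negative slope. Thus $\W$ is a semistable special orthogonal bundle. Take
$G=SO_{4b}$ and $L=GL_b\times SO_{2b}$, where $b=2^n$. The inclusion $\V\to\W$ is the
required section.

Let $p=3$ and $n=2$. The bundle $\V=F_*\OO_X/\OO_X$ has rank $8$ and slope $3\ell/4$.
Apply (\ref{monomials}) to the inverse image in $F_*\OO_X$ of a subsheaf of rank $b<8$.
The set $\Sigma$ omits $t_1^2t_2^2$, and it contains $t_1$ and $t_2$ if it contains a
cubic monomial. So its total degree is at most $2b$, and the subsheaf has slope at most
$2\ell/3$. Hence $\V$ is stable. Applying the Cartier operator to
$f_1\,df_2\wedge df_3$ gives a nonzero alternating form
$\Lambda^3\V\to\Omega^2_X$. For $(E_8,\alpha_2)$ this is a section with
$\langle\beta,\tau\rangle=9\ell/4-2\ell=\ell/4$.

For $n=1$ and $p=3,5$, apply Proposition \ref{sufficient} to $(E_6,\alpha_4)$ and
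$(E_8,\alpha_5)$, with the degree $(p-1)(g-1)\beta^{\vee}$. The remaining cases follow
by pull back from $C^2$ or $C$ to $C^n$. This preserves the ratio of slopes to $\ell$.
It also preserves semistability of vector bundles, because the degree on a product is
a positive combination of the degrees on general fibers of the two projections. \qed

\section{The stacks of canonical reductions}

\stm\label{relative}{\bf Relative reductions.}
We use the definition of [G-N, section 5]. Let
$V_P=H^0(G/P,\omega_{G/P}^{-1})^{\vee}$, so that $G/P\subset{\bf P}(V_P)$. Let
$\lambda_P$ be the character by which $P$ acts on its fixed line. A relative reduction
to $P$ of a bundle $E$ on $X_{S'}$ is an isomorphism class of maps $i:\L\to E(V_P)$
from a line bundle, subject to two conditions. The open set where $i$ has rank one must
have complement of codimension $\ge2$ in every fiber, and on it $i$ must define a
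section of $E/P$. The reduction is determined by this section. The objects of
$Bun^{\tau}_{X/S}(G)$ are bundles with a relative reduction to $P$ that is canonical of
type $\tau$ on all geometric fibers. Under the hypothesis of [G-N] this is the stack
considered there.

\paragraph{Proof of Theorem \ref{all dimensions}.}
(1) The stack $Bun_{X/S}(G)$ is algebraic, so it is enough to treat one bundle $E$ on
$X$ with $S$ noetherian. The argument follows [G-N] and [Sc], but uses only geometric
fibers.

In the Quot scheme of $E(V_P)$, let $R$ parametrize the invertible subsheaves of degree
$\langle\lambda_P,\tau\rangle$ that satisfy the homogeneous equations of $E/P$. Locally
on $S$ we can embed $E(V_P)$ as a subbundle of a sum of copies of some $\OO(a)$. So these
line bundles have the form $\OO(a)(-D)$ with $D$ effective of bounded degree, and $R$ is
of finite type. Over a discrete valuation ring the flat limit of such a subsheaf is
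reflexive of rank one on a regular scheme, hence invertible. So $R$ is proper over $S$.
A geometric point of $R$ is a reduction to $P$ together with an effective divisor, the
divisor of zeros of $i$.

The locus where this divisor is zero is open. On it the type of the reduction is locally
constant, as one sees by restricting to a relative complete intersection curve. So the
relative reductions of type $\tau$ are represented by an open subscheme
$R^{\tau}\subset R$. Since these schemes are of finite type, \ref{canonical} shows that
$\HN$ is unchanged by extensions of algebraically closed fields.

Under specialization the degree of a reduction on a dominant character can only
increase, because the limit of the associated line subsheaf lies in its saturation.
Hence every point of the closure $\ov{R^{\tau}}$ gives a reduction of type $\ge\tau$. The
closed image of $\ov{R^{\tau}}$ in $S$ therefore lies between $\{\HN=\tau\}$ and
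$\{\HN\ge\tau\}$. The types $\HN(E_s)$ are dominant, lie in a fixed lattice, and are
bounded by the slopes of finitely many associated vector bundles. So they are finite in
number, as in [G-N, section 5]. Thus $\{\HN>\tau\}$ is a finite union of such closed
images, and its complement $S^{\ngtr\tau}(E)$ is open.

Over $S^{\ngtr\tau}(E)$, a point of $\ov{R^{\tau}}$ gives a reduction whose type $\mu$
satisfies $\tau\le\mu\le\HN(E_s)$. So the three are equal, the divisor is zero, and the
reduction is canonical. Hence the part $S^{\tau}(E)$ of $R^{\tau}$ over
$S^{\ngtr\tau}(E)$ is proper over $S^{\ngtr\tau}(E)$, and it represents the relative
canonical reductions of type $\tau$. By uniqueness its geometric fibers have at most one
point. So it is finite and radicial.

(2) By Nakayama's lemma, a finite morphism whose geometric fibers are empty or single
reduced points is a closed embedding. Let $E_P$ be a canonical reduction of type $\tau$
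on a geometric fiber, and let $E_L$ be its semistable Levi bundle. The tangent space to
the fiber of $j_{\tau}$ at $E_P$ injects into the space of sections of
$E_P(\ggg/\ppp)$ over the domain of $E_P$. This bundle has a filtration whose graded
bundle is $E_L(\ggg/\ppp)$. In characteristic zero the $E_L(V_{\beta})$ are semistable
of negative slope [R-R], so they have no sections. In characteristic $p$ they have no
sections by Theorem \ref{necessary}.

(3) Extend the structure group of the bundle of Proposition \ref{sharp} to $P$. This
gives a canonical reduction $E_P$ defined on all of $X$, with a nonzero section of
$E_P(\ggg/\ppp)$. The section is a nontrivial first order deformation of the reduction
inside the fixed $G$-bundle. So $j_{\tau}$ is ramified. \qed

\paragraph{Proof of Theorem \ref{curves}.}
If $j_{\tau}$ is not a closed embedding, the argument for (2) gives a semistable
$L$-bundle $E_L$ of type $\tau$ on a geometric fiber of characteristic $p>0$, with a
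nonzero section of $E_L(\ggg/\ppp)$. Theorem \ref{necessary} then gives
(\ref{criterion}). Conversely, (\ref{criterion}) forces $g\ge2$. Proposition
\ref{sufficient} provides such an $L$-bundle on any geometric fiber of characteristic
$p$, and $j_{\tau}$ is ramified by the argument for (3). \qed

\bigskip

{\footnotesize

\parskip=2pt
\parindent=0pt

{\large\bf References}

\medskip

[A-B-S] Azad, H., Barry, M. and Seitz, G. : On the structure of parabolic subgroups.
Comm. Algebra 18 (1990), 551-562.

[Be] Behrend, K. : Semi-stability of reductive group schemes over curves.
Math. Ann. 301 (1995), 281-305.

[Bh] Bhargava, M. : Higher composition laws I, II and IV. Ann. of Math. 159 (2004) and
167 (2008).

[Bi-Ho] Biswas, I. and Holla, Y. I. : Harder-Narasimhan reduction of a principal bundle.
Nagoya Math. J. 174 (2004), 201-223.

[Ca] Carter, R. W. : {\it Finite Groups of Lie Type}, Wiley (1985).

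[C-P] Clarke, M. C. and Premet, A. : The Hesselink stratification of nullcones and base
change. Invent. Math. 191 (2013), 631-669.

[Co-Ho] Coiai, F. and Holla, Y. I. : Extension of structure groups of principal bundles
in positive characteristic. J. Reine Angew. Math. 595 (2006), 1-24.

[Da] Dade, E. C. : Endo-permutation modules over $p$-groups, II. Ann. of Math. 108
(1978), 317-346.

[G-N] Gurjar, S. and Nitsure, N. : Harder-Narasimhan stacks for principal bundles in
higher dimensions and arbitrary characteristics. arXiv:1605.08997.

[He] Heinloth, J. : Bounds for Behrend's conjecture on the canonical reduction.
Int. Math. Res. Not. (2008), rnn045; arXiv:0712.0692.

[Ja-1] Jantzen, J. C. : Nilpotent orbits in representation theory. In {\it Lie Theory},
Progr. Math. 228, Birkh\"auser (2004), 1-211.

[Ja-2] Jantzen, J. C. : {\it Representations of Algebraic Groups}, second edition,
American Math. Soc. (2003).

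[Ke] Kempf, G. R. : Instability in invariant theory. Ann. of Math. 108 (1978), 299-316.

[Ki] King, A. D. : Moduli of representations of finite dimensional algebras.
Quart. J. Math. 45 (1994), 515-530.

[L-1] Langer, A. : Semistable sheaves in positive characteristic. Ann. of Math. 159
(2004), 251-276.

[L-2] Langer, A. : Semistable principal $G$-bundles in positive characteristic.
Duke Math. J. 128 (2005), 511-540.

[N-R] Narasimhan, M. S. and Ramanan, S. : Geometry of Hecke cycles I. In
{\it C. P. Ramanujam, a tribute}, Springer (1978), 291-345.

[Pa] Pauly, C. : Orthogonal bundles over curves in characteristic two. arXiv:0811.1756.

[Pr] Premet, A. : A modular analogue of Morozov's theorem on maximal subalgebras of
simple Lie algebras. Adv. Math. 311 (2017), 833-884.

[R-R] Ramanan, S. and Ramanathan, A. : Some remarks on the instability flag.
T\^ohoku Math. J. 36 (1984), 269-291.

[Ri] Richardson, R. W. : Affine coset spaces of reductive algebraic groups.
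Bull. London Math. Soc. 9 (1977), 38-41.

[Sc] Schieder, S. : The Harder-Narasimhan stratification of the moduli stack of
$G$-bundles via Drinfeld's compactifications. Selecta Math. 21 (2015), 763-831.

[Su] Sun, X. : Direct images of bundles under Frobenius morphism. Invent. Math. 173
(2008), 427-447.

}

\end{document}
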